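\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Na}{Na}
\DeclareMathOperator{\Kr}{Kr}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\NA}{\Na^{\sharp}}
\newcommand{\bs}{{\overline{\star}}}
\newcommand{\co}{\boldsymbol{c}}
\newcommand{\f}{\boldsymbol{f}}
\newcommand{\oF}{\boldsymbol{\overline{F}}}
\newcommand{\X}{\boldsymbol{X}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\MM}{\mathfrak{M}}
\newenvironment{rlist}{\begin{enumerate}\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}}{\end{enumerate}}
\newenvironment{alist}{\begin{enumerate}\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}}{\end{enumerate}}

\begin{document}

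\title{Pr\"ufer--like domains for arbitrary semistar operations\\ and the integral closure of UMT--domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Fontana, Jara and Santos characterized Pr\"ufer $\star$--multiplication domains by means of localizations, Nagata rings, Kronecker function rings and cancellation. Their theorem involves only the finite type part of the semistar operation $\star$. We extend all of its conditions to an arbitrary semistar operation, and so answer a question of Fontana and Picozza on $\star$--domains. We deduce this from a theorem on a single finitely generated ideal, which also extends the Loper--Roitman theorem on Gaussian polynomials to every stable semistar operation. We then generalize the characterization by uppers to zero and examine what remains of it when the domain is not integrally closed. In particular, we solve a problem recorded by Zafrullah: there is a two-dimensional UMT--domain whose integral closure is not a P$v$MD, nor even a $v$--domain.
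\end{abstract}

\section{Introduction}

Since the work of H. Pr\"ufer and W. Krull, two ways of weakening the invertibility of finitely generated ideals have been studied side by side: $t$--invertibility, which defines the P$v$MDs, and $v$--invertibility, which defines the larger class of $v$--domains (cf. \cite[Section 34]{G}). Both make sense for a semistar operation $\star$ on an integral domain $D$. One says that $D$ is a \emph{$\star$--domain} if every nonzero finitely generated ideal is $\star$--invertible, and a \emph{Pr\"ufer $\star$--multiplication domain} (P$\star$MD) if it is a $\star_f$--domain, where $\star_f$ is the finite type operation associated to $\star$.

M. Fontana, P. Jara and E. Santos \cite[Theorem 3.1]{FJS}, extending results of J. Arnold and J. Brewer \cite{AB} and B.G. Kang \cite{Ka}, proved that each of the following conditions characterizes P$\star$MDs: the localizations at the quasi--$\star_f$--maximal ideals are valuation domains; the Nagata ring $\Na(D,\star)$ is a Pr\"ufer domain; it equals the Kronecker function ring $\Kr(D,\tilde\star)$; the operation $\tilde\star$ is e.a.b.; the operation $\star_f$ is stable and e.a.b. D.F. Anderson, M. Fontana and M. Zafrullah \cite{AFZ} added Gauss' content formula to this list.

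All these conditions depend only on $\star_f$, so they cannot describe $\star$--domains. These were studied in \cite{FP} and \cite{AAFZ}. In \cite[(Q-1)]{FP}, M. Fontana and G. Picozza asked whether $D$ is a $\star$--domain exactly when $\star$ is a.b. and agrees with its associated stable operation $\bs$ on finitely generated ideals. They gave a positive answer when $\star$ is of finite type or spectral. The content formula was treated in \cite{AFZ} also for operations induced by rings of fractions. In these cases one can localize at prime ideals, whereas a general stable operation may have no closed prime ideals at all.

The first aim of this paper is to remove the finite type restriction from the whole theorem of \cite{FJS}. In Section 2 we introduce a substitute for the quasi--$\star$--maximal ideals and a ring $\NA(D,\star)$; both reduce to the usual objects when $\star=\star_f$. In Section 3 we prove the equivalences one ideal at a time (Theorem \ref{one}). The main point is that a polynomial satisfying the content formula with respect to $\bs$ has $\star$--invertible content. For the identity operation this is the theorem of K.A. Loper and M. Roitman \cite{LR}, and the finite type case follows from theirs by localization. For the general case we replace localization by a determinant argument. We obtain a characterization of $\star$--domains for every $\star$ (Theorem \ref{main}), which contains that of \cite{FJS} and answers the question of \cite{FP}. We also extend the characterization by uppers to zero (Theorem \ref{poly}).

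That last characterization has an integral closedness hypothesis. For P$v$MDs it says that a domain is a P$v$MD if and only if it is an integrally closed UMT--domain \cite[Proposition 3.2]{HZ}. The natural statement without this hypothesis is that the integral closure of a UMT--domain is a P$v$MD. Whether this holds is a problem recorded by M. Zafrullah \cite[page 452]{Z} and studied by G.W. Chang and M. Fontana \cite[Remark 1.2(d)]{CF}, who proved it for the $w$--closure of the integral closure (cf. also \cite{CZ}). As far as we know, it has remained open. In Section 4 we prove a positive result for every semistar operation (Theorem \ref{ascent}), and we show that the problem itself has a negative answer, already in the least possible dimension (Theorem \ref{umt} and Example \ref{ex}). The closest earlier example known to us is T. Dumitrescu's two-dimensional domain whose integral closure is not $t$--linked \cite{Du1}. The recent coherent and divisorial domains with non-Pr\"ufer integral closure \cite{TVN,T} settle different questions, and they are not UMT--domains, by \cite[Corollary 1.3]{CF}.

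For unexplained terminology we refer to \cite{G}.

\section{Background results}

Let $D$ be an integral domain with quotient field $K$. We write $\oF(D)$ for the set of nonzero $D$--submodules of $K$, $\f(D)$ for the finitely generated ones, and $E^{-1}:=(D:E)$. A \emph{semistar operation} on $D$ is a map $E\mapsto E^\star$ of $\oF(D)$ to itself which is extensive, order preserving and idempotent, and satisfies $(xE)^\star=xE^\star$ for $0\ne x\in K$. It follows that $(E^\star F)^\star=(EF)^\star$. We set
\[
E^{\star_f}:=\bigcup\{F^\star\mid F\in\f(D),\ F\subseteq E\},
\]
and call $\star$ \emph{of finite type} if $\star=\star_f$. It is \emph{stable} if $(E\cap F)^\star=E^\star\cap F^\star$ for all $E,F\in\oF(D)$. The $v$--operation is given by $E^v:=(E^{-1})^{-1}$, and $t:=v_f$.

An ideal $J$ of $D$ is \emph{$\star$--dense}, or simply \emph{dense}, if $J\neq0$ and $J^\star=D^\star$. A fractional ideal $I\in\f(D)$ is \emph{$\star$--invertible} if $II^{-1}$ is dense. It is \emph{$\star$--cancellative} if
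\[
(IF)^\star\subseteq(IG)^\star\ \Rightarrow\ F^\star\subseteq G^\star\qquad\text{for all }F,G\in\f(D).
\]
The operation $\star$ is \emph{e.a.b.} if every $I\in\f(D)$ is $\star$--cancellative, and \emph{a.b.} if moreover one may take $F,G\in\oF(D)$. Multiplication by $I^{-1}$ shows that a $\star$--invertible $I$ can be cancelled for all $F,G\in\oF(D)$. Finally, set
\[
E^{\bs}:=\bigcup\{(E:J)\mid J\text{ is a dense ideal of }D\},\qquad \tilde\star:=\overline{\star_f}.
\]

\begin{lemma}\label{bar}
Let $\star$ be a semistar operation on $D$.
\begin{alist}
\item $\bs$ is a stable semistar operation with $E^{\bs}\subseteq E^\star$ for all $E$, and it has the same dense ideals as $\star$. Moreover, $\bs=\star$ if and only if $\star$ is stable.
\item Products of dense ideals are dense. A nonzero ideal $J$ of $D$ is dense if $J^{\bs}$ contains a dense ideal.
\item Let $I\in\f(D)$ and $E\in\oF(D)$. Then $I\subseteq E^{\bs}$ if and only if $JI\subseteq E$ for some dense $J$. Also, $(E^{\bs}:I)=(E:I)^{\bs}$.
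\end{alist}
\end{lemma}

\begin{proof}
Statement (a) is due to Fontana and Huckaba \cite{FH} (cf. \cite[Proposition 1]{FP}), and (b) follows from it and the axioms. For (c), work with finitely many generators of $I$, and use (b) and the stability of $\bs$.
\end{proof}

To replace maximal ideals, we borrow the notion of a maximal ideal of a lattice. Call a nonempty family of ideals of $D$ \emph{admissible} if it is closed under finite sums and has no dense member. Let $\MM(\star)$ be the set of maximal admissible families. For $\m\in\MM(\star)$ put
\[
D_\m:=\bigcup\{(D:J)\mid J\text{ is an ideal of }D,\ J\notin\m\}.
\]

\begin{lemma}\label{points}
Let $\star$ be a semistar operation on $D$.
\begin{alist}
\item An ideal is dense if and only if it belongs to no $\m\in\MM(\star)$.
\item For $\m\in\MM(\star)$, the ideals not in $\m$ are nonzero and are closed under products and under passing to larger ideals. Hence $D_\m$ is an overring of $D$.
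\item If $\star$ is of finite type and $D^\star\ne K$, the members of $\MM(\star)$ are the families $\m=\{J\mid J\subseteq Q\}$, with $Q$ a quasi--$\star$--maximal ideal, and $D_\m=D_Q$.
\end{alist}
\end{lemma}

\begin{proof}
(a) If $J$ is not dense, apply Zorn's lemma to the admissible families containing $\{J\}$. The converse is clear.

(b) By maximality, $J\notin\m$ if and only if $J+N$ is dense for some $N\in\m$. The claims follow, since $(J+N)(J'+N')\subseteq JJ'+N+N'$.

(c) The union of an admissible family is an ideal. It is not dense, because now every dense ideal contains a finitely generated dense ideal. Thus the maximal admissible families are the families of subideals of the maximal non-dense ideals, and the latter are the quasi--$\star$--maximal ideals.
\end{proof}

Let $\X$ be a finite set of indeterminates. For a polynomial or a set of polynomials in $K[\X]$, let $\co(\cdot)$ be the $D$--module generated by all the coefficients. We call an ideal $A$ of $D[\X]$ \emph{$\star$--primitive}, or simply \emph{primitive}, if $\co(A)$ is dense. The next proof is McCoy's classical argument on zero-divisors.

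\begin{lemma}\label{mccoy}
Let $A$ be a primitive ideal of $D[\X]$.
\begin{alist}
\item If $g\in K[\X]$, $E\in\oF(D)$ and $gA\subseteq E[\X]$, then $\co(g)\subseteq E^{\bs}$.
\item If $A'$ is also primitive, then $AA'$ is primitive.
\end{alist}
\end{lemma}

\begin{proof}
(a) Let $M:=K/E^{\bs}$. Since $\bs$ is idempotent, no nonzero element of $M$ is killed by a dense ideal. We must show that $A$ kills no nonzero element of $M[\X]$. Otherwise, choose such an element $\gamma$ with as few terms as possible. As $\co(A)\gamma\neq0$, some $h\in A$ has a coefficient that does not kill $\gamma$. Delete from $h$ the terms whose coefficients kill $\gamma$. We get $h'\ne0$ with $h'\gamma=0$. In the lexicographic order, the leading coefficient $a$ of $h'$ kills the leading coefficient of $\gamma$. Then $a\gamma$ is nonzero, is killed by $A$, and has fewer terms than $\gamma$, a contradiction.

(b) By (a), $\co(A')\subseteq\co(AA')^{\bs}$. Apply Lemma \ref{bar}(b).
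\end{proof}

Now let $X$ be one indeterminate. The \emph{Nagata ring} $\Na(D,\star)$ is the localization of $D[X]$ at the set of polynomials with dense content. The \emph{Kronecker function ring} $\Kr(D,\star)$ consists of $0$ and the quotients $f/g$ of nonzero polynomials of $D[X]$ such that $(\co(f)\co(h))^\star\subseteq(\co(g)\co(h))^\star$ for some nonzero $h\in D[X]$. It is a B\'ezout domain \cite[Theorem 5.1]{FL}. We define
\[
\NA(D,\star):=\{\varphi\in K(X)\mid \varphi A\subseteq D[X]\text{ for some primitive ideal }A\text{ of }D[X]\}.
\]
Related constructions for operations of finite type appear in \cite{CF0}.

\begin{lemma}\label{nagata}
$\NA(D,\star)$ is a ring between $D[X]$ and $\Kr(D,\bs)$. Moreover, $\NA(D,\star_f)=\Na(D,\star)$.
\end{lemma}

\begin{proof}
It is a ring by Lemma \ref{mccoy}(b). Let $f,g\in D[X]$ be nonzero with $(f/g)A\subseteq D[X]$ and $A$ primitive. Then $fA\subseteq\co(g)[X]$, so $\co(f)\subseteq\co(g)^{\bs}$ and $f/g\in\Kr(D,\bs)$.

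For $g_1,\dots,g_r\in A$ and widely spaced exponents $e_i$, the polynomial $\sum X^{e_i}g_i\in A$ has content $\sum\co(g_i)$. Hence an ideal is $\star_f$--primitive exactly when it contains a polynomial with dense content. This gives the last statement.
\end{proof}

We will use two classical facts. The \emph{Dedekind--Mertens lemma} \cite[Theorem 28.1]{G} states that $\co(f)^{m+1}\co(g)=\co(f)^m\co(fg)$ for nonzero $f,g\in K[X]$ and $m=\deg g$. \emph{Kronecker's theorem} states that if $L\supseteq K$ is a field, $f,g\in L[X]$ and $fg\in D[X]$, then the product of any coefficient of $f$ and any coefficient of $g$ is integral over $D$.

\section{Characterization of $\star$--domains}

Throughout this section, $\star$ is an arbitrary semistar operation on $D$. We begin with a semistar form of a case of the Eakin--Sathaye theorem \cite{ES}: an ideal whose $n$th power needs only $n$ generators has a principal reduction. The usual proofs count dimensions over a residue field, which is not available here.

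\begin{lemma}\label{key}
Let $0\ne f\in K[X]$ and $I:=\co(f)$. Assume that, for some $n\geq1$, there are $b_1,\dots,b_n\in I^n$ with $I^n\subseteq(b_1D+\dots+b_nD)^{\bs}$. Then the ideal $fK[X]\cap D[X]$ is primitive.
\end{lemma}

\begin{proof}
Consider the $D[X]$--module $Q:=I^n[X]/fI^{n-1}[X]$, where $I^0=D$. Its annihilator is contained in $fK[X]\cap D[X]$, so it suffices to prove that $\Ann(Q)$ is primitive.

Let $m_1,\dots,m_r$ be the products of $n$ nonzero coefficients of $f$, repetitions allowed. They generate $I^n$. Let $Q_i\subseteq Q$ be the submodule generated by the classes of $m_1,\dots,m_i$, and let $A_i:=\Ann(Q_i/Q_{i-1})$. Then $Q_i/Q_{i-1}\cong D[X]/A_i$, with $m_i$ corresponding to $1$. Since $A_1\cdots A_r$ kills $Q$, by Lemma \ref{mccoy}(b) it is enough to show that each $A_i$ is primitive.

Suppose not, and take the largest $i$ for which $N:=\co(A_i)$ is not dense. The ideal $A:=A_{i+1}\cdots A_r$ (equal to $D[X]$ if $i=r$) is primitive, and $AQ\subseteq Q_i$. For $g\in A$, let $\lambda_g$ be the $D[X]$--linear map
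\[
I^n[X]\longrightarrow Q\stackrel{g}{\longrightarrow}Q_i\longrightarrow D[X]/A_i\longrightarrow(D/N)[X].
\]
It kills $fI^{n-1}[X]$ and sends $m_i$ to the class $\bar g$ of $g$.

Let $\X:=\{X_0,\dots,X_n\}$. Identifying $X$ with $X_k$ and extending scalars, we obtain $D[\X]$--linear maps
\[
\lambda_{g,k}:I^n[\X]\longrightarrow(D/N)[\X]\qquad(g\in A,\ 0\le k\le n).
\]
Put $p_k:=\prod_{l\neq k}f(X_l)\in I^n[\X]$. If $l\ne k$, then $p_l\in f(X_k)I^{n-1}[\X]$, and so
\begin{equation}\label{diag}
\lambda_{g,k}(p_l)=0\qquad(l\neq k).
\end{equation}
On the other hand, $p_k$ does not involve $X_k$ and has $m_i$ among its coefficients. Therefore $\lambda_{g,k}(p_k)$, viewed as a polynomial in the $X_l$ with $l\ne k$, has $\bar g(X_k)$ among its coefficients. Let $H_k$ be the inverse image in $D[\X]$ of the ideal generated by $\{\lambda_{g,k}(p_k)\mid g\in A\}$. We have just shown that $\co(H_k)\supseteq\co(A)$, so $H_k$ is primitive.

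Choose a dense ideal $J$ with $JI^n\subseteq b_1D+\dots+b_nD$. Take any $s_0,\dots,s_n\in J$ and $g_0,\dots,g_n\in A$, and write $s_lp_l=\sum_{j=1}^nb_ju_{jl}$ with $u_{jl}\in D[\X]$. Over $(D/N)[\X]$ we have
\[
\bigl(\lambda_{g_k,k}(s_lp_l)\bigr)_{k,l}=\bigl(\lambda_{g_k,k}(b_j)\bigr)_{k,j}\,\bigl(\bar u_{jl}\bigr)_{j,l}.
\]
The right-hand side is the product of an $(n+1)\times n$ matrix and an $n\times(n+1)$ matrix, so its determinant is zero. The left-hand side is diagonal by \eqref{diag}. Thus $\prod_{k=0}^n s_k\lambda_{g_k,k}(p_k)=0$. Since the $s_k$ and $g_k$ were arbitrary,
\[
J^{n+1}H_0\cdots H_n\subseteq N[\X].
\]
The ideal on the left is primitive by Lemma \ref{mccoy}(b). Hence $N$ is dense, a contradiction.
\end{proof}

We can now treat a single ideal. Note that every $I\in\f(D)$ is the content of a polynomial.

\begin{theorem}\label{one}
Let $0\neq f\in K[X]$, $I:=\co(f)$ and $R:=\NA(D,\star)$. The following are equivalent:
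\begin{rlist}
\item $I$ is $\star$--invertible;
\item $ID_\m$ is principal, for each $\m\in\MM(\star)$;
\item $IR$ is an invertible fractional ideal of $R$;
\item $IR=fR$;
\item $I$ is $\bs$--cancellative;
\item $\co(fg)^{\bs}=(\co(f)\co(g))^{\bs}$, for each nonzero $g\in K[X]$.
\end{rlist}
\end{theorem}

\begin{proof}
Let $a_1,\dots,a_r$ be the nonzero coefficients of $f$.

\textbf{(i) $\Rightarrow$ (ii).} Since $\sum a_iI^{-1}$ is dense, some $J:=a_iI^{-1}$ is not in $\m$. From $Ja_i^{-1}I\subseteq D$ we get $ID_\m=a_iD_\m$.

\textbf{(ii) $\Rightarrow$ (i).} Fix $\m$. As $ID_\m$ is invertible, we can write $1=\sum a_iu_i$ with $u_iI\subseteq D_\m$. By Lemma \ref{points}(b) there is $J\notin\m$ with $Ju_iI\subseteq D$ for all $i$. Then $J\subseteq II^{-1}$, so $II^{-1}\notin\m$. By Lemma \ref{points}(a), $II^{-1}$ is dense.

\textbf{(i) $\Rightarrow$ (iv).} The ideal $A:=fI^{-1}[X]$ of $D[X]$ has content $II^{-1}$, so it is primitive. Since $(a_i/f)A\subseteq D[X]$, we have $I\subseteq fR$. Clearly $f\in IR$.

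\textbf{(iv) $\Rightarrow$ (iii)} is obvious.

\textbf{(iii) $\Rightarrow$ (i).} Write $1=\sum a_i\varphi_i$ with $\varphi_iI\subseteq R$. Choose a primitive ideal $A$ with $A\varphi_iI\subseteq D[X]$ for all $i$. For $g\in A$ we have $g\varphi_i\in I^{-1}[X]$, whence $g=\sum a_ig\varphi_i\in(II^{-1})[X]$. Thus $II^{-1}$ contains $\co(A)$.

\textbf{(i) $\Rightarrow$ (v)} holds because $I$ is also $\bs$--invertible.

\textbf{(v) $\Rightarrow$ (vi).} Cancel $I$ repeatedly in the Dedekind--Mertens formula.

\textbf{(vi) $\Rightarrow$ (i).} Call a nonzero polynomial \emph{Gaussian} if it has property (vi). We use root squaring, as in \cite{LR}. If $h$ is Gaussian, so is $h(-X)$. Write $h(X)h(-X)=h_1(X^2)$, so that $\deg h_1=\deg h$ and $\co(h_1)\subseteq\co(h)^2$. For each nonzero $g\in K[X]$,
\[
\co(h_1g)^{\bs}=\co\bigl(h(X)h(-X)g(X^2)\bigr)^{\bs}=(\co(h)^2\co(g))^{\bs}.
\]
Taking $g=1$ gives $\co(h_1)^{\bs}=(\co(h)^2)^{\bs}$, and it follows that $h_1$ is Gaussian.

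Start from $f$ and iterate $e$ times, where $n:=2^e>\deg f$. We obtain a polynomial with at most $n$ coefficients, all in $I^n$, whose content has $\bs$--closure $(I^n)^{\bs}$. By Lemma \ref{key}, $H:=fK[X]\cap D[X]$ is primitive.

Let $fg$ be a nonzero element of $H$. Then $I\co(g)\subseteq\co(fg)^{\bs}\subseteq D^{\bs}$. By Lemma \ref{bar}(c), $\co(g)\subseteq(I^{-1})^{\bs}$, and so
\begin{equation}\label{last}
\co(fg)\subseteq I\co(g)\subseteq(II^{-1})^{\bs}.
\end{equation}
Hence $(II^{-1})^{\bs}$ contains the dense ideal $\co(H)$, and $II^{-1}$ is dense.
\end{proof}

For $\star$ of finite type, Theorem \ref{one} follows by localization from known results: \cite{FP0} for invertibility, \cite{AA} for cancellation and \cite{LR} for (vi). A version of the cancellation criterion for compactly generated lattices was recently given in \cite{Du2}. The next theorem is our extension of \cite[Theorem 3.1]{FJS}.

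\begin{theorem}\label{main}
Let $D$ be an integral domain and $\star$ any semistar operation on $D$. The following are equivalent:
\begin{rlist}
\item $D$ is a $\star$--domain;
\item $D_\m$ is a valuation domain, for each $\m\in\MM(\star)$;
\item $\NA(D,\star)$ is a Pr\"ufer domain;
\item $\NA(D,\star)=\Kr(D,\bs)$;
\item $\bs$ is e.a.b.;
\item $\star$ is e.a.b. and $(E\cap F)^\star=E^\star\cap F^\star$ for all $E,F\in\f(D)$;
\item $\co(fg)^{\bs}=(\co(f)\co(g))^{\bs}$ for all nonzero $f,g\in K[X]$;
\item $D+xD$ is $\star$--invertible, for each nonzero $x\in K$.
\end{rlist}
When these hold, $F^\star=F^{\bs}$ for each $F\in\f(D)$, and $\NA(D,\star)=\Kr(D,\star)$.
\end{theorem}

\begin{proof}
Theorem \ref{one} gives (i) $\Leftrightarrow$ (v) $\Leftrightarrow$ (vii), (ii) $\Rightarrow$ (i) and (iii) $\Rightarrow$ (i). The implication (i) $\Rightarrow$ (viii) is trivial.

\textbf{(viii) $\Rightarrow$ (ii).} By the proof of Theorem \ref{one} ((i) $\Rightarrow$ (ii)), $D_\m+xD_\m$ is generated by $1$ or by $x$. Thus $x$ or $x^{-1}$ lies in $D_\m$.

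\textbf{(i) $\Rightarrow$ (vi).} We already know that $\star$ is a.b. Let $F\in\f(D)$ and $x\in F^\star$, and put $G:=F+xD$. Then $J:=FG^{-1}$ is an ideal of $D$ with $xJ\subseteq F$. Since $F^\star=G^\star$, we have $J^\star=(GG^{-1})^\star=D^\star$. Therefore $x\in F^{\bs}$, and so $F^\star=F^{\bs}$. For $E,F\in\f(D)$ it follows that
\[
E^\star\cap F^\star=E^{\bs}\cap F^{\bs}=(E\cap F)^{\bs}\subseteq(E\cap F)^\star.
\]
The reverse inclusion always holds.

\textbf{(vi) $\Rightarrow$ (v).} Let $F\in\f(D)$ and $0\ne x\in F^\star$. Then
\[
(D\cap x^{-1}F)^\star=D^\star\cap x^{-1}F^\star=D^\star,
\]
so $x\in F^{\bs}$. Thus $\star$ and $\bs$ agree on $\f(D)$, and $\bs$ is e.a.b.

\textbf{(i) $\Rightarrow$ (iv).} One inclusion is Lemma \ref{nagata}. Let $0\neq f/g\in\Kr(D,\bs)$. By (v), $\co(f)\subseteq\co(g)^{\bs}$, so $J\co(f)\subseteq\co(g)$ for some dense $J$. The ideal $A:=gJ\co(g)^{-1}[X]$ of $D[X]$ has content $J\co(g)\co(g)^{-1}$, which is dense. Moreover, $(f/g)A\subseteq D[X]$. Hence $f/g\in\NA(D,\star)$.

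\textbf{(iv) $\Rightarrow$ (iii)} holds because $\Kr(D,\bs)$ is a B\'ezout domain.

Finally, $\Kr(D,\star)=\Kr(D,\bs)$ whenever $\star$ and $\bs$ agree on $\f(D)$.
\end{proof}

\begin{remark}
Apply Theorem \ref{main} to $\star_f$. By Lemmas \ref{points}(c) and \ref{nagata}, conditions (i)--(vi) become the six conditions of \cite[Theorem 3.1]{FJS}. For (vi), note that a finite type operation which preserves intersections of finitely generated modules is stable. Condition (vii) becomes the criterion of \cite[Corollary 1.2]{AFZ}.
\end{remark}

We obtain a positive answer to \cite[(Q-1)]{FP}. Its ``only if'' part was proved there when $D$ is integrally closed or $D^\star$ is flat over $D$.

\begin{corollary}
$D$ is a $\star$--domain if and only if $\star$ is a.b. and $(\bs)_f=\star_f$.
\end{corollary}

\begin{proof}
The equality $(\bs)_f=\star_f$ means that $\star$ and $\bs$ agree on $\f(D)$. Use (i) $\Leftrightarrow$ (v) and the last statement of Theorem \ref{main}.
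\end{proof}

The case $\star=v$ carries the P$v$MD criteria of \cite{AB} and \cite{Ka} over to $v$--domains.

\begin{corollary}
$D$ is a $v$--domain if and only if $\NA(D,v)$ is a Pr\"ufer domain, if and only if $\NA(D,v)=\Kr(D,v)$. \qed
\end{corollary}

\begin{remark}
The changes made to the conditions of \cite{FJS} are necessary.

\textbf{(1)} Prime ideals cannot serve in (ii). Nagata \cite{N} constructed a one-dimensional local completely integrally closed domain which is not a valuation domain. It is a $v$--domain, but it has no localization at a nonzero prime that is a valuation domain.

\textbf{(2)} $\NA(D,\star)$ cannot be replaced by $\Na(D,\star)$, since there are $v$--domains that are not P$v$MDs \cite{HO}.

\textbf{(3)} Full stability cannot be required in (vi). The ring $\mathbb Z$ is a $v$--domain, but $\mathbb Z[1/2]^v=\mathbb Z[1/3]^v=\mathbb Q$, while $(\mathbb Z[1/2]\cap\mathbb Z[1/3])^v=\mathbb Z$.

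\textbf{(4)} $\bs$ cannot be replaced by $\star$ in (v) or (vii). On a polynomial ring $k[y,z]$ over a field, the $b$--operation, defined by all valuation overrings, is e.a.b. and satisfies the content formula. However, $(y,z)$ is not $b$--invertible.
\end{remark}

We turn to the polynomial characterization of \cite{FJS}, which was modelled on results of Gilmer--Hoffmann and Houston--Malik--Mott. An \emph{upper to zero} is a nonzero prime ideal $H$ of $D[X]$ with $H\cap D=0$. It has the form $fK[X]\cap D[X]$, with $f$ irreducible in $K[X]$.

\begin{theorem}\label{poly}
For any semistar operation $\star$ on $D$, the following are equivalent:
\begin{rlist}
\item $D$ is a $\star$--domain;
\item $D^{\bs}$ is integrally closed and every upper to zero is primitive;
\item $D^{\bs}$ is integrally closed and $(X-x)K[X]\cap D[X]$ is primitive, for each nonzero $x\in K$;
\item $D^{\bs}$ is integrally closed and, for all nonzero $a,b\in D$, there are $n\ge1$ and an ideal $B\subseteq(a,b)^n$ with $n$ generators such that $(a,b)^n\subseteq B^{\bs}$.
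\end{rlist}
\end{theorem}

\begin{proof}
\textbf{(i) $\Rightarrow$ (ii) and (iv).} Let $x\ne0$ be integral of degree $m$ over $D^{\bs}$, and put $F:=D+xD+\dots+x^{m-1}D$. Then $xF\subseteq F^{\bs}$. Cancelling $F$ gives $x\in D^{\bs}$. The ideal $fK[X]\cap D[X]$ contains the primitive ideal $f\co(f)^{-1}[X]$, which proves (ii). Cancelling $(a,b)$ in $(a,b)^3=(a,b)(a^2,b^2)$ proves (iv) with $n=2$.

\textbf{(ii) $\Rightarrow$ (iii)} is trivial, and \textbf{(iv) $\Rightarrow$ (iii)} is Lemma \ref{key} for $f=bX-a$, where $x=a/b$.

\textbf{(iii) $\Rightarrow$ (i).} Let $f:=X-x$ and $I:=D+xD$. If $0\ne fg\in D[X]$, with $g\in K[X]$, then $I\co(g)\subseteq D^{\bs}$ by Kronecker's theorem. As in \eqref{last}, $\co(fg)\subseteq(II^{-1})^{\bs}$. Thus $II^{-1}$ is dense, and condition (viii) of Theorem \ref{main} holds.
\end{proof}

\section{Passing to the integral closure}

We now keep the condition on uppers to zero and drop integral closedness. The first result extends the ascent theorem of \cite[Section 4]{FJS} to arbitrary operations, under a weaker hypothesis on $D$. For operations of finite type, compare \cite{CF}.

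\begin{theorem}\label{ascent}
Let $\star$ be a semistar operation on $D$ such that every upper to zero is primitive. Let $L$ be an algebraic extension of $K$, and let $T$ be the integral closure of $D$ in $L$. For $E\in\oF(T)$ set
\[
E^{\ast}:=\{x\in L\mid xJ\subseteq E\text{ for some $\star$--dense ideal $J$ of }D\}.
\]
Then $\ast$ is a stable semistar operation on $T$, and $T$ is a $\ast$--domain.
\end{theorem}

\begin{proof}
Since products of dense ideals are dense, all the axioms and stability are immediate, except for idempotence. Suppose that $xJ\subseteq E^\ast$ with $J$ dense, and let $J':=\{d\in D\mid dx\in E\}$. Each element of $J$ is multiplied into $J'$ by a dense ideal. Hence $J\subseteq(J')^{\bs}$, so $J'$ is dense and $x\in E^\ast$.

Let $0\neq x\in L$ and $I:=T+xT$. The polynomials of $D[X]$ vanishing at $x$ form an upper to zero $H$. Write an element of $H$ as $(X-x)g$, with $g\in L[X]$. By Kronecker's theorem the coefficients of $g$ lie in $(T:I)$. Therefore $\co(H)\subseteq I(T:I)$, and $I$ is $\ast$--invertible. Apply Theorem \ref{main} ((viii) $\Rightarrow$ (i)).
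\end{proof}

Recall that $D$ is a \emph{UMT--domain} if every upper to zero is a maximal $t$--ideal of $D[X]$. By \cite[Theorem 1.4]{HZ}, this means that every upper to zero contains a polynomial $g$ with $\co(g)^v=D$, that is, every upper to zero is $t$--primitive. So Theorem \ref{ascent} shows that the integral closure $D'$ of a UMT--domain is a P$\ast$MD, for the operation $\ast$ inherited from $D$. It does not follow that $D'$ is a P$v$MD, since $(D')^\ast$ may be larger than $D'$.

To produce a counterexample, we glue the two axes of a plane by a twisted identification. Gluings of this kind are a known source of examples in algebraic geometry (cf. \cite{Ko}).

\begin{theorem}\label{umt}
Let $B$ be a GCD--domain and $\sigma$ an automorphism of $B$ with fixed ring $C$. Assume that $C\neq B$ and that $C$ is integrally closed in $B$. Let $S:=B[y,z]$, $M:=(y,z)S$, and
\[
D:=\{g\in S\mid g(s,0)=g^\sigma(0,s)\ \text{ in }B[s]\},
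\]
where $\sigma$ acts on the coefficients. Then:
\begin{alist}
\item the integral closure of $D$ is $D'=C+M$;
\item $D$ is a UMT--domain;
\item $D'$ is not a $v$--domain; in particular, it is not a P$v$MD.
\end{alist}
\end{theorem}

\begin{proof}
Define ring homomorphisms $\alpha,\beta:S\to B[s]$ by $\alpha(g):=g(s,0)$ and $\beta(g):=g^\sigma(0,s)$. Their kernels are $zS$ and $yS$, and $D$ is the subring on which they agree. In particular $yzS\subseteq D$, so $D$ and $S$ have the same quotient field $K$. For $p,q\in sB[s]$, the element $h:=p(y)+q^{\sigma^{-1}}(z)$ satisfies
\begin{equation}\label{onto}
\alpha(h)=p,\qquad\beta(h)=q.
\end{equation}
Recall also that $S$ is a GCD--domain. Thus $S$ is integrally closed, and $(S:JS)=S$ for every finite set $J\subseteq S$ with greatest common divisor $1$.

(a) Setting $s=0$ shows that $C\subseteq D\subseteq C+M$. Let $g\in yS$, so that $\beta(g)=0$ and $\alpha(g)\in sB[s]$. By \eqref{onto}, there is $h\in S$ with $\alpha(h)=0$ and $\beta(h)=\alpha(g)$. Then $g+h$ and $gh$ both lie in $D$, so $g$ is integral over $D$. The same argument applies to $zS$. Hence $C+M$ is integral over $D$. It is integrally closed, because $S$ is integrally closed and $C$ is integrally closed in $S/M=B$.

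(b) Let $H=fK[X]\cap D[X]$ be an upper to zero. We may assume that $f\in S[X]$ and that its coefficients have greatest common divisor $1$ in $S$. Extend $\alpha$ and $\beta$ coefficientwise to $S[X]$. Neither $y$ nor $z$ divides $f$, so $\alpha(f)$ and $\beta(f)$ are nonzero. By \eqref{onto}, there is $h\in S[X]$ with $\alpha(h)=s\beta(f)$ and $\beta(h)=s\alpha(f)$. Then
\begin{equation}\label{norm}
\alpha(fh)=\beta(fh)=s\,\alpha(f)\beta(f)\neq0.
\end{equation}
Thus $fh\in H$. Also $yzf\in H$. For $e>\deg(fh)$, the polynomial $g:=fh+X^eyzf$ lies in $H$, and its content over $D$ is
\[
J:=\co(fh)+\co(yzf).
\]
We claim that $(D:J)=D$.

A common divisor in $S$ of the coefficients of $g$ divides $yz$. By \eqref{norm}, neither of the prime elements $y,z$ is such a divisor. Hence these coefficients have greatest common divisor $1$, and every $\xi\in(D:J)$ lies in $S$. Again by \eqref{norm}, there is $w\in J$ with $\alpha(w)=\beta(w)\ne0$. Since $\xi w\in D$, we have $\alpha(\xi)\alpha(w)=\beta(\xi)\beta(w)$. As $B[s]$ is a domain, $\alpha(\xi)=\beta(\xi)$, that is, $\xi\in D$. This proves the claim, and so $\co(g)^v=D$.

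(c) Let $I:=yD'+zD'$. We have $(D':I)\subseteq(S:IS)=S$ and $IS=M\subseteq D'$. Therefore $(D':I)=S$ and $I(D':I)=M$. But $(D':M)\supseteq S\supsetneq D'$, so $I$ is not $v$--invertible.
\end{proof}

\begin{example}\label{ex}
\emph{A two-dimensional UMT--domain whose integral closure is not a P$v$MD.}

Take $B:=\mathbb Q(u)$ and $\sigma(u):=u+1$. The fixed field is $\mathbb Q$, which is algebraically closed in $B$. By Theorem \ref{umt},
\[
D=\{g(u;y,z)\in\mathbb Q(u)[y,z]\mid g(u;s,0)=g(u+1;0,s)\}
\]
is a UMT--domain, and its integral closure
\[
D'=\mathbb Q+(y,z)\,\mathbb Q(u)[y,z]
\]
is not a $v$--domain. Since $M$ is a maximal ideal of $S$ shared with $D'$, contraction identifies the ordered sets of primes of $S$ and $D'$. Hence $\dim D=\dim D'=2$.

No example of smaller dimension exists. In a one-dimensional domain every maximal ideal is a $t$--ideal, and a UMT--domain with this property has Pr\"ufer integral closure \cite[Corollary 1.3]{CF}.
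\end{example}

The construction works in every characteristic, and with any prescribed integrally closed ring $C$.

\begin{corollary}
Every integrally closed domain $C$ is a retract of the integral closure $D'$ of a UMT--domain $D$, where $D'$ is not a $v$--domain.
\end{corollary}

\begin{proof}
Let $F$ be the quotient field of $C$, and let $u_i$ $(i\in\mathbb Z)$ be indeterminates. Let $B\subseteq F(u_i\mid i\in\mathbb Z)$ be the intersection of the Gauss extensions of all the valuation overrings of $C$. This is a Kronecker function ring, and $B\cap F=C$. It is a B\'ezout domain: for polynomials $p,q$ not involving $u_i$, we have $pB+qB=(p+u_iq)B$.

The shift $\sigma(u_i):=u_{i+1}$ preserves $B$ and has fixed field $F$, so its fixed ring in $B$ is $C\ne B$. Since $F$ is algebraically closed in $F(u_i\mid i\in\mathbb Z)$, the ring $C$ is integrally closed in $B$. Theorem \ref{umt} applies, and $D'=C+M$ retracts onto $C$.
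\end{proof}

\end{document}
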